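\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\hat r}
\newcommand{\td}{\widetilde d}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

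\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Covariance and precision compression: a short proof]
{Optimal covariance and precision compression for Gaussian random fields:
A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a Gaussian random field on a closed manifold, obtained from white
noise by inverting a positive elliptic pseudodifferential operator.
Harbrecht, Herrmann, Kirchner and Schwab showed that, in spline wavelet
coordinates, the $p\times p$ sections of its covariance and precision matrices
can be tapered to $\cO(p)$ entries at positions known in advance. The tapering
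preserves the order of consistency, positive definiteness and diagonal
preconditioning. Their proof invokes the compression theory of Dahmen,
Harbrecht and Schneider, which analyzes two truncation rules separately.
We give a short direct proof that quotes only textbook facts on
pseudodifferential operators. It is based on the distance from the singular
support of the coarser wavelet to the support of the finer one. One block
estimate in this distance bounds the error of both rules, and one covering
argument counts the remaining entries. We also show that a single truncation
rule suffices, and that one constant in the printed tapering must be enlarged.
\end{abstract}

\keywords{Gaussian random fields, tapering, wavelets, matrix compression.}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and problem formulation}

Simulation and prediction with a Gaussian random field (GRF) involve its
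covariance matrix or the inverse, the precision matrix. Both are usually
dense. Sparsity can be imposed on the first by tapering the covariance
function \cite{FGN}. For certain Mat\'ern fields it can be obtained for the
second from a stochastic partial differential equation \cite{LRL}.

Harbrecht, Herrmann, Kirchner and Schwab \cite{HHKS} treat both matrices at
once, for all fields $\cZ=\cA^{-1}\cW$ with $\cW$ white noise and $\cA$ a
positive elliptic pseudodifferential operator. Their main result
\cite[Props.~3.8 and~3.9]{HHKS} concerns the $p\times p$ sections of the two
matrices in a wavelet basis. After an a-priori tapering, these sections are
positive definite, uniformly well conditioned up to diagonal scaling, and
consistent of optimal order, and they have $\cO(p)$ nonzero entries.

The consistency estimate and the count are imported in \cite{HHKS} from the
theory of wavelet matrix compression. That theory began with \cite{BCR,DPS}
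and reached linear complexity in the work of Schneider \cite{Sch} and of
Dahmen, Harbrecht and Schneider \cite{DHS}. It uses two rules. The
\emph{first compression} removes pairs of wavelets with distant supports. The
\emph{second compression} removes nearby pairs for which the finer wavelet
avoids the singular support of the coarser one. Each rule has its own entry
estimate \cite[Thms.~6.1, 6.3]{DHS} and its own error estimate
\cite[Thms.~8.1, 8.2]{DHS}. The second entry estimate relies on extending a
smooth piece of the coarser wavelet with control of Sobolev norms. The count
\cite[Thm.~11.1]{DHS} divides the pairs of levels into several ranges,
according to the sizes of the two cut-off parameters.

Related estimates have been developed for adaptive methods \cite{Ste,HvR}, and
for operator learning, where Chen and Sanz-Alonso \cite{CS} design a different
pattern and count it block by block. The closest simplification known to us is
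due to Harbrecht and Rosi \cite{HR}. They shorten the proof of the second entry
estimate for wavelets on an interval that are finite sums of Dirac masses, and
they refer to \cite{DHS} for the block errors and the count.

\subsection{Contributions}

We prove the result of \cite{HHKS}, stated as Theorem~\ref{thm:main}, without
using any result from compression theory. The proof covers the covariance and
the precision operator, every dimension, and the full range of parameters,
including the endpoint Sobolev indices. Let $\delta$ be the distance from the
singular support of the coarser of two wavelets to the support of the finer
one. There are three simplifications.
\begin{enumerate}[label=\arabic*.,leftmargin=0.75cm]
\item We cut the coarser wavelet off at distance $\delta$ from the point of
evaluation. It is smooth on that ball, so nothing has to be extended and the
patches of the mesh play no role.
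\item One estimate bounds any part of a block on which $\delta>h$
(Proposition~\ref{prop:block}). The two compressions correspond to two values
of $h$.
\item Outside the coarsest level, every retained pair has $\delta$ at most a
multiple of the radius of the \emph{first} compression. The second radius
drops out of the count, which becomes a single geometric series
(Proposition~\ref{prop:count}).
\end{enumerate}
The last two points are, to our knowledge, new. They also show that one
symmetric rule can replace the two compressions (Remark~\ref{rem:one}).

The other ingredients are known. The use of singular supports, the cut-off
radii and the summation of block errors over levels come from \cite{Sch,DHS},
and \eqref{eq:entry} below combines their two entry estimates in one formula.
Lemma~\ref{lem:point} is a standard Calder\'on--Zygmund argument, cf.\
\cite[Chaps.~VI, VII]{Stein}. Diagonal preconditioning goes back to
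\cite{DK,Jaf}, and the final perturbation step is that of \cite{HHKS}.

One constant needs attention. The second rule is applied to supports at
distance at most $b\,2^{-j}$, where $j$ is the coarser level, and
\cite[Eq.~(3.18)]{HHKS} prints $b=1$. For this value we prove all assertions
except the $\cO(p)$ count, which is then false: the sharp bound is
$\cO(p\log p)$. The count holds as soon as $b$ is at least the constant $a$ of
the first rule, so that no gap is left between the two rules.

\subsection{Outline}

Section~\ref{sec:grf} introduces the fields and proves a pointwise estimate
for pseudodifferential operators. Section~\ref{sec:main} contains the theorem
and the rest of its proof, and Section~\ref{sec:concl} concludes.
Appendix~\ref{app:pdo} lists the quoted facts, Appendix~\ref{app:mra} checks
our hypotheses for the wavelets of \cite{HHKS}, and Appendix~\ref{app:b} gives
the counterexample for $b=1$.

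\subsection{Notation}

On a closed Riemannian manifold $\cM$, $\dist$ is the geodesic distance,
$B(x,h)$ is an open ball, and $H^t=H^t(\cM)$ is the Sobolev space. The pairing
$\langle\cdot,\cdot\rangle$ extends the inner product of $L^2=H^0$. We fix
finitely many smooth vector fields that span every tangent space, and set
\[
 |f|_q(x):=\max\{|Xf(x)| : X \text{ is a product of at most $q$ of these fields}\}.
\]
The empty product is the identity. Locally, $|f|_q$ is comparable to
$\max_{|\alpha|\le q}|\partial^\alpha f|$ in any chart. We write $\|\cdot\|_2$
for the Euclidean and spectral norms, and $\sigma(\cdot)$ for the spectrum.
Constants in $\lesssim$, $\simeq$ and $\cO(\cdot)$ never depend on levels,
wavelet indices, points or radii. They depend on the tapering constants
$a,a',b$ only when we count retained entries.

\section{Gaussian random fields on manifolds}\label{sec:grf}

Let $\cW$ be white noise on $L^2(\cM)$, and let the GRF $\cZ$ solve
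$\cA\cZ=\cW$. We work in the setting of \cite[Sec.~2]{HHKS}.

\begin{assumption}\label{ass:A}
The manifold $\cM$ is smooth, closed, connected and of dimension $n$. The
operator $\cA\in OPS^{\ra}_{1,0}(\cM)$, $\ra>n/2$, is elliptic and
self-adjoint, and $\langle\cA w,w\rangle\gtrsim\|w\|_{H^{\ra/2}}^2$ for all
$w\in H^{\ra/2}$.
\end{assumption}

By the Lax--Milgram lemma, $\cA\colon H^{\ra/2}\to H^{-\ra/2}$ is boundedly
invertible. Since $\langle\cZ,v\rangle=\langle\cW,\cA^{-1}v\rangle$, the
covariance operator of $\cZ$ is $\cC=\cA^{-2}$ and its precision operator is
$\cP=\cA^2$. We treat them together and write
\begin{equation}\label{eq:B}
 (\cB,r)=(\cC,-2\ra)\qquad\text{or}\qquad(\cB,r)=(\cP,2\ra).
\end{equation}

\begin{proposition}\label{prop:ops}
The operator $\cB$ is self-adjoint, lies in $OPS^r_{1,0}(\cM)$, and satisfies
$\langle\cB v,v\rangle\simeq\|v\|_{H^{r/2}}^2$ for $v\in H^{r/2}$.
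\end{proposition}

\begin{proof}
Take a parametrix $\cE$ of $\cA$ with remainders $\cR,\cR'$ as in \ref{A3}.
Then $\cA^{-1}=\cE+\cR\cE+\cR\cA^{-1}\cR'$. The last two terms are smoothing,
so $\cA^{-1}\in OPS^{-\ra}_{1,0}(\cM)$. By \ref{A1}, $\cA^{\pm2}$ has order
$\pm2\ra$, and $\cA^{\pm1}\colon H^{\pm\ra}\to L^2$ is an isomorphism. Finally,
$\langle\cA^{\pm2}v,w\rangle=\langle\cA^{\pm1}v,\cA^{\pm1}w\rangle$.
\end{proof}

The next lemma will be applied to $\cB$ followed by enough derivatives to make
the order positive.

\begin{lemma}\label{lem:point}
Let $\cT\in OPS^m_{1,0}(\cM)$, $m>0$, have the Schwartz kernel $k$, and fix an
integer $N>n+m$.
\begin{enumerate}[label={\normalfont(\alph*)},leftmargin=0.75cm]
\item For each $q\in\bbN_0$ and all $x\ne y$,
$\;|k(x,\cdot)|_q(y)\lesssim\dist(x,y)^{-(n+m+q)}$.
\item If $0<h\le\diam\cM$ and $f\in L^\infty(\cM)$ is smooth on $B(x,h)$, then
\[
 |\cT f(x)|\lesssim h^{-m}
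 \Bigl(\|f\|_{L^\infty}+\max_{q\le N}\,h^q\sup_{B(x,h)}|f|_q\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Distances on $\cM$ are bounded, so both claims are clear for a smooth kernel.
Fixed cutoffs, charts and the volume density affect only the constants, as does
shrinking $h$ by a fixed factor. By \ref{A2} we may thus take $\cT=s(x,D)$ on
$\bbR^n$, with $|x-y|,h\lesssim1$ and $f$ supported in a fixed bounded set.
Fix $\chi\in C_0^\infty(B(0,1))$ with $\chi=1$ on $B(0,1/2)$.

(a) Put $h=|x-y|$. For $|\beta|\le q$ we have the oscillatory integral
\[
 \partial_y^\beta k(x,y)=(2\pi)^{-n}\int e^{i(x-y)\cdot\xi}(-i\xi)^\beta s(x,\xi)\,\rd\xi .
\]
Insert $1=\chi(h\xi)+(1-\chi(h\xi))$. The operator $-h^{-2}\Delta_\xi$ fixes
the exponential. Integrate by parts with it $L$ times in the second term, where
$2L>n+m+q$. This gives the bound
\[
 \int_{|\xi|\le1/h}(1+|\xi|)^{m+q}\,\rd\xi
 +h^{-2L}\int_{|\xi|\ge1/(2h)}|\xi|^{m+q-2L}\,\rd\xi\lesssim h^{-(n+m+q)}.
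\]

(b) Normalize the bracket to $1$ and put $g=\chi((\cdot-x)/h)f$. This function
is supported in $B(x,h)$, and $|\partial^\beta g|\lesssim h^{-|\beta|}$ for
$|\beta|\le N$. Hence $|\hat g(\xi)|\lesssim h^n(1+h|\xi|)^{-N}$. The function
$f-g$ is bounded and vanishes on $B(x,h/2)$. Using the symbol for $g$ and
part~(a) for $f-g$, we obtain
\[
 |\cT f(x)|\lesssim\int\frac{h^n(1+|\xi|)^m}{(1+h|\xi|)^N}\,\rd\xi
 +\int_{|z|\ge h/2}|z|^{-(n+m)}\,\rd z\lesssim h^{-m}.\qedhere
\]
\end{proof}

\section{Covariance/precision preconditioning and compression}\label{sec:main}

\subsection{Multiresolution analysis on manifolds}

Let $\{\psi_\lambda\}$ and $\{\widetilde\psi_\lambda\}$ be biorthogonal Riesz
bases of $L^2$, indexed by a disjoint union $\cJ=\bigcup_{j\ge j_0}\nabla_j$.
Write $|\lambda|=j$ for $\lambda\in\nabla_j$, and
\[
 Q_jv:=\sum_{|\lambda|<j}\langle v,\widetilde\psi_\lambda\rangle\psi_\lambda,
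 \qquad V_j:=Q_jL^2,\qquad
 \Lambda_J:=\{\lambda:|\lambda|\le J\}.
\]
With each $\lambda$ come closed sets $\emptyset\ne S'_\lambda\subset S_\lambda$
such that $\supp\psi_\lambda\subset S_\lambda$ and $\psi_\lambda$ is smooth off
$S'_\lambda$. In \cite{HHKS}, $S_\lambda$ is the convex hull of the support and
$S'_\lambda$ is the singular support. We use the following properties of the
spline wavelets considered there; see Appendix~\ref{app:mra}.

\begin{assumption}\label{ass:W}
We have $p=p(J):=\#\Lambda_J\simeq2^{nJ}$. There are $d,\td\in\bbN$,
$0<\gamma\le d$ and $\widetilde\gamma,c_0>0$ such that, for $j\ge j_0$,
$\lambda\in\nabla_j$ and $h>0$:
\begin{enumerate}[label={\normalfont(W\arabic*)},leftmargin=1.1cm]
\item\label{W1}
$\|v\|_{H^t}^2\simeq\sum_{\mu\in\cJ}2^{2t|\mu|}|\langle v,\widetilde\psi_\mu\rangle|^2$
for $-\widetilde\gamma<t<\gamma$, and
$\inf_{u\in V_j}\|v-u\|_{L^2}\lesssim2^{-jt}\|v\|_{H^t}$ for $0\le t\le d$.
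\item\label{W2}
$|\langle f,\psi_\lambda\rangle|\lesssim2^{-j(\td+n/2)}\sup_{S_\lambda}|f|_{\td}$
whenever $f$ is smooth near $S_\lambda$.
\item\label{W3}
$\diam S_\lambda\le c_02^{-j}$, and a ball of radius $h$ meets
$\cO((1+2^jh)^n)$ of the sets $S_\mu$, $\mu\in\nabla_j$.
\item\label{W4}
$S'_\lambda$ is covered by $\cO((1+2^{-j}/h)^{n-1})$ balls of radius $h$. Off
this null set, $|\psi_\lambda|_q\lesssim2^{j(q+n/2)}$ for each $q\in\bbN_0$.
\end{enumerate}
\end{assumption}

The level-$j$ coefficients of a function satisfy
\begin{equation}\label{eq:coef}
 \bigl\|(\langle v,\widetilde\psi_\lambda\rangle)_{\lambda\in\nabla_j}\bigr\|_2
 \lesssim2^{-jt}\|v\|_{H^t},\qquad-\widetilde\gamma<t\le d.
\end{equation}
For $t\le0$ this is contained in the norm equivalence. For $t>0$, subtract from
$v$ its best approximation in $V_j$, which leaves these coefficients unchanged,
and use the case $t=0$.

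\subsection{Covariance and precision operator preconditioning}

Assumptions~\ref{ass:A} and~\ref{ass:W} are in force from now on. As in
\cite{HHKS}, we suppose that
\begin{equation}\label{eq:reg}
 \widetilde\gamma>\ra\quad\text{if }\cB=\cC,\qquad
 \gamma>\ra\quad\text{if }\cB=\cP .
\end{equation}
In both cases $-\widetilde\gamma<r/2<\gamma\le d$. Let
$\bB=(\langle\cB\psi_\lambda,\psi_{\lambda'}\rangle)_{\lambda,\lambda'\in\cJ}$
and $\bD^t=\operatorname{diag}(2^{t|\lambda|})$. A subscript $\Lambda$ denotes
the section indexed by $\Lambda\subset\cJ$, and the subscript $p$ stands for
$\Lambda_J$.

\begin{proposition}\label{prop:precon}
There are $0<c_-\le c_+$ such that
$\sigma(\bD_\Lambda^{-r/2}\bB_\Lambda\bD_\Lambda^{-r/2})\subset[c_-,c_+]$ for
every $\Lambda\subset\cJ$.
\end{proposition}

\begin{proof}
For a finite sum $v=\sum_{\lambda\in\Lambda}v_\lambda\psi_\lambda$,
Proposition~\ref{prop:ops} and \ref{W1} give
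$\bv^\top\bB_\Lambda\bv\simeq\|v\|_{H^{r/2}}^2\simeq\|\bD_\Lambda^{r/2}\bv\|_2^2$.
For infinite $\Lambda$, use density.
\end{proof}

\subsection{Covariance and precision operator sparsity}

Following \cite[Eq.~(3.19)]{HHKS}, we fix a real number $d'$ with
\begin{equation}\label{eq:d}
 d<d'<m:=\td+r .
\end{equation}
For $j\le j'$, $\lambda\in\nabla_j$ and $\lambda'\in\nabla_{j'}$ we set
\[
 \delta_{\lambda\lambda'}:=\dist(S'_\lambda,S_{\lambda'}).
\]
Since $\emptyset\ne S'_\lambda\subset S_\lambda$, property \ref{W3} gives
\begin{equation}\label{eq:delta}
 \dist(S_\lambda,S_{\lambda'})\le\delta_{\lambda\lambda'}
 \le\dist(S_\lambda,S_{\lambda'})+c_02^{-j}.
\end{equation}

\subsubsection{Matrix estimates}

\begin{proposition}\label{prop:block}
Let $j\le j'$ and $h>0$. Let $\bE$ arise from the $\nabla_j\times\nabla_{j'}$
block of $\bB$ by setting some entries to zero, among them all those with
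$\delta_{\lambda\lambda'}\le h$. Then
\[
 \|\bE\|_2\lesssim\omega(h):=2^{-j'\td}\,h^{-m}\,(1+2^jh)^{-\td}.
\]
\end{proposition}

\begin{proof}
We first show that, if $\delta=\delta_{\lambda\lambda'}>0$, then
\begin{equation}\label{eq:entry}
 |\langle\cB\psi_\lambda,\psi_{\lambda'}\rangle|
 \lesssim2^{(j-j')n/2}(1+2^j\delta)^{-n}\,\omega(\delta).
\end{equation}
By \ref{A2}, $\cB\psi_\lambda$ is smooth near $S_{\lambda'}$. By \ref{W2} for
$\psi_{\lambda'}$, it therefore suffices to prove
\[
 |\cT\psi_\lambda(x)|\lesssim2^{jn/2}\delta^{-m}(1+2^j\delta)^{-(n+\td)},
 \qquad x\in S_{\lambda'},
\]
for the finitely many operators $\cT=X\cB\in OPS^m_{1,0}(\cM)$, where $X$ is a
product of at most $\td$ of our vector fields. If $\delta\le2c_02^{-j}$, this
follows from \ref{W4} and Lemma~\ref{lem:point}(b) on the ball $B(x,\delta)$,
which misses $S'_\lambda$. Otherwise $\dist(x,S_\lambda)\ge\delta/2$ by
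\eqref{eq:delta}. Then \ref{W2} for $\psi_\lambda$ and
Lemma~\ref{lem:point}(a) give
\[
 |\cT\psi_\lambda(x)|=|\langle k(x,\cdot),\psi_\lambda\rangle|
 \lesssim2^{-j(\td+n/2)}\delta^{-(n+m+\td)}
 =2^{jn/2}\delta^{-m}(2^j\delta)^{-(n+\td)}.
\]
This proves \eqref{eq:entry}.

Suppose now that all nonzero entries of $\bE$ have
$h<\delta_{\lambda\lambda'}\le2h$. By \ref{W3}, a column contains
$\cO((1+2^jh)^n)$ of them, and a row contains $\cO(2^{(j'-j)n}(1+2^jh)^n)$.
By the Cauchy--Schwarz inequality, $\|\bE\|_2$ is at most the largest modulus
of an entry times the geometric mean of these two numbers. So \eqref{eq:entry}
gives $\|\bE\|_2\lesssim\omega(h)$. In general, split $\bE$ according to
$2^\nu h<\delta_{\lambda\lambda'}\le2^{\nu+1}h$, $\nu\in\bbN_0$, and sum the
bounds $\omega(2^\nu h)\le2^{-\nu m}\omega(h)$.
\end{proof}

\subsubsection{Matrix compression}

Fix $J$. For $j_0\le j\le j'\le J$, put $\ell:=2J-j-j'$. We allow the block
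$(j,j')$ an error of order $\eta$, and define two radii $\rho,\rho'>0$ by
\begin{equation}\label{eq:radii}
 \eta:=2^{Jr-d'\ell}=2^{-(j+j')\td}\rho^{-(m+\td)}=2^{-j'\td}(\rho')^{-m}.
\end{equation}
Thus $\rho$ and $\rho'$ solve $\omega(h)=\eta$ when $1+2^jh$ is replaced by
$2^jh$ and by $1$, respectively.

\begin{definition}\label{def:taper}
Let $a,a'\ge1$ and $1\le b\le\infty$. The \emph{tapered matrix} $\bB_p^\eps$
arises from $\bB_p$ as follows. For $\lambda\in\nabla_j$,
$\lambda'\in\nabla_{j'}$ and $j\le j'$, the entries at $(\lambda,\lambda')$ and
$(\lambda',\lambda)$ are set to zero if
\begin{enumerate}[label={\normalfont(T\arabic*)},leftmargin=1.1cm]
\item\label{T1} $j>j_0$ and
$\dist(S_\lambda,S_{\lambda'})>a\max\{2^{-j},\rho\}$, or if
\item\label{T2} $j<j'$, $\dist(S_\lambda,S_{\lambda'})\le b\,2^{-j}$ and
$\delta_{\lambda\lambda'}>a'\max\{2^{-j'},\rho'\}$.
\end{enumerate}
The operator $\cB_p^\eps$ is defined by
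$\langle\cB_p^\eps\psi_\lambda,\psi_{\lambda'}\rangle=[\bB_p^\eps]_{\lambda\lambda'}$
for $\lambda,\lambda'\in\Lambda_J$.
\end{definition}

Solving \eqref{eq:radii} for $\rho$ and $\rho'$ shows that the two thresholds
are exactly the parameters $\tau_{jj'}$ and $\tau'_{jj'}$ of
\cite[Eq.~(3.20)]{HHKS}.

\begin{proposition}\label{prop:count}
If $b\ge a$, then $\bB_p^\eps$ has $\cO(p)$ nonzero entries.
\end{proposition}

\begin{proof}
The rows and columns of level $j_0$ hold $\cO(p)$ entries, so let
$j_0<j\le j'$. By \eqref{eq:radii},
\[
 \rho=2^{J-j-j'}\,2^{-\theta\ell},\qquad\theta:=\frac{m-d'}{m+\td}.
\]
Here $0<\theta<1/2$, because $r/2<d'<m$. As $\ell\le2(J-j)$, it follows that
$\rho\ge2^{-j'}$.

Every retained pair satisfies
\begin{equation}\label{eq:kept}
 \delta_{\lambda\lambda'}\le c\rho,\qquad c:=\max\{a+c_0,a'\}.
\end{equation}
If $\rho\ge2^{-j}$, this follows from \eqref{eq:delta} and the failure of
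\ref{T1}. If $\rho<2^{-j}$, then $j<j'$, and the failure of \ref{T1} gives
$\dist(S_\lambda,S_{\lambda'})\le a2^{-j}\le b\,2^{-j}$. Moreover
$(\rho')^m=(2^j\rho)^{\td}\rho^m\le\rho^m$, so the failure of \ref{T2} gives
$\delta_{\lambda\lambda'}\le a'\rho$.

There are $\cO(2^{jn})$ indices $\lambda\in\nabla_j$. For each of them, cover
$S'_\lambda$ by balls of radius $\rho$ as in \ref{W4}. Under \eqref{eq:kept},
$S_{\lambda'}$ meets one of the concentric balls of radius $(c+1)\rho$. By
\ref{W3} and $\rho\ge2^{-j'}$, each such ball accounts for
$\cO((2^{j'}\rho)^n)$ indices $\lambda'$. Both $\rho$ and $2^{-j}$ are at most
$2^{J-j-j'}$. Hence the number of retained pairs in the block is at most a
constant times
\[
 2^{(j+j')n}\rho\,(\rho+2^{-j})^{n-1}
 \lesssim2^{Jn}\,2^{-\theta\ell}
 \simeq p\,2^{-\theta(J-j)}\,2^{-\theta(J-j')}.
\]
The sum over $j,j'\le J$ is $\cO(p)$.
\end{proof}

\subsubsection{Consistency and convergence}

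The following theorem is \cite[Prop.~3.8]{HHKS} for $\cB=\cC$ and
\cite[Prop.~3.9]{HHKS} for $\cB=\cP$, with the constant $b$ made explicit.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:A} and~\ref{ass:W} hold, let $(\cB,r)$ be as in
\eqref{eq:B}, and suppose \eqref{eq:reg} and \eqref{eq:d}. There is $\eps_0>0$
with the following property. If $0<\eps<\eps_0$ and
\[
 a^{-(2\td+r)}+(a')^{-(\td+r)}\le\eps,\qquad b\ge a,
\]
then, for every $J\ge j_0$ and $p=p(J)$:
\begin{enumerate}[label={\normalfont(\roman*)},leftmargin=0.9cm]
\item $\bB_p^\eps$ is symmetric and positive definite.
\item $\sigma(\bD_p^{-r/2}\bB_p^\eps\bD_p^{-r/2})\subset[c_-/2,\;c_++c_-/2]$.
\item $\bB_p^\eps$ has $\cO(p)$ nonzero entries.
\item For $r/2\le t,t'\le d$, $w\in H^t$ and $v\in H^{t'}$,
\[
 |\langle(\cB-\cB_p^\eps)Q_Jw,Q_Jv\rangle|
 \lesssim\eps\,2^{J(r-t-t')}\|w\|_{H^t}\|v\|_{H^{t'}} .
\]
The same holds with $Q_{J+1}$ in place of $Q_J$.
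\end{enumerate}
The condition $b\ge a$ is needed only for {\normalfont(iii)}.
\end{theorem}

\begin{proof}
Assertion (iii) is Proposition~\ref{prop:count}. The matrices $\bB_p^\eps$ and
$\bE:=\bB_p-\bB_p^\eps$ are symmetric by construction. Let $j\le j'$. By
\eqref{eq:delta}, a pair removed by either rule has
$\delta_{\lambda\lambda'}>\min\{a\rho,a'\rho'\}$. By \eqref{eq:radii},
\[
 \omega(a\rho)\le a^{-(m+\td)}\eta\le\eps\eta,\qquad
 \omega(a'\rho')\le(a')^{-m}\eta\le\eps\eta .
\]
Proposition~\ref{prop:block} thus bounds the blocks of $\bE$ by
\[
 \|\bE_{jj'}\|_2\lesssim\eps\,2^{Jr}\,2^{-d'(J-j)}\,2^{-d'(J-j')},
\]
and by symmetry this also holds for $j>j'$. Let $t,t'\le d$, and let
$\bw,\bv\in\bbR^p$ have level components with $\|\bw_j\|_2\le2^{-jt}$ and
$\|\bv_j\|_2\le2^{-jt'}$. Since $d'>d$,
\begin{equation}\label{eq:sum}
 |\bw^\top\bE\bv|
 \lesssim\eps\,2^{J(r-t-t')}\sum_{j,j'\le J}2^{-(d'-t)(J-j)}\,2^{-(d'-t')(J-j')}
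 \lesssim\eps\,2^{J(r-t-t')}.
\end{equation}
Together with \eqref{eq:coef}, this proves (iv).

Now take $t=t'=r/2$, and let $\bw,\bv$ be images of unit vectors under
$\bD_p^{-r/2}$. Then \eqref{eq:sum} gives
$\|\bD_p^{-r/2}\bE\bD_p^{-r/2}\|_2\le C\eps$, with $C$ independent of
$J,a,a',b$. For $\eps_0:=c_-/(2C)$, Proposition~\ref{prop:precon} yields (ii),
and (i) follows.
\end{proof}

\begin{remark}\label{rem:one}
One rule suffices. Let $a>c_0$, and retain the entry at $(\lambda,\lambda')$
exactly when
\[
 \dist(S'_\lambda,S'_{\lambda'})\le a\rho
 =a\,2^{-J+(1-\theta)(2J-|\lambda|-|\lambda'|)} .
\]
For $j\le j'$, the left-hand side lies between $\delta_{\lambda\lambda'}$ and
$\delta_{\lambda\lambda'}+c_0\rho$, because $2^{-j'}\le\rho$. So retained pairs
satisfy \eqref{eq:kept} with $c=a$, and removed pairs have
$\delta_{\lambda\lambda'}>(a-c_0)\rho$. The proofs above then give (i)--(iv)
whenever $(a-c_0)^{-(2\td+r)}\le\eps<\eps_0$.
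\end{remark}

\section{Conclusions}\label{sec:concl}

Optimal tapering of covariance and precision matrices follows from two facts
about the distance $\delta_{\lambda\lambda'}$. The part of a block where it
exceeds $h$ has norm $\cO(\omega(h))$. The part where it is $\cO(\rho)$ has
$\cO(2^{-\theta\ell}p)$ entries. Neither fact uses ellipticity or positivity,
which enter only through Proposition~\ref{prop:ops}. The algorithms for
simulation, estimation and kriging that \cite[Sec.~4]{HHKS} builds on
Theorem~\ref{thm:main} are not revisited here.

\appendix

\section{Pseudodifferential operators on manifolds}\label{app:pdo}

We quote three standard facts on a closed manifold; see
\cite[Sec.~18.1]{Hor}. Let $\cT\in OPS^m_{1,0}(\cM)$, where here $m\in\bbR$ is
arbitrary.
\begin{enumerate}[label={\normalfont(A\arabic*)},leftmargin=1.1cm]
\item\label{A1} $\cT\colon H^t\to H^{t-m}$ is bounded for all $t\in\bbR$.
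Orders add under composition, and smooth vector fields have order $1$.
\item\label{A2} The kernel of $\cT$ is smooth off the diagonal, and $\cT f$ is
smooth on every open set on which $f$ is. Up to an operator with smooth kernel,
$\cT$ is a finite sum of operators of the form
$f\mapsto\phi\,s(x,D)(\phi'f)$ in a chart. Here $\phi,\phi'$ are smooth and
compactly supported in the chart, and
\begin{gather*}
 s(x,D)f(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}s(x,\xi)\hat f(\xi)\,\rd\xi,\\
 |\partial_x^\beta\partial_\xi^\alpha s(x,\xi)|\le C_{\alpha\beta}(1+|\xi|)^{m-|\alpha|}.
\end{gather*}
\item\label{A3} If $\cT$ is elliptic, there is $\cE\in OPS^{-m}_{1,0}(\cM)$
such that $\cR=I-\cE\cT$ and $\cR'=I-\cT\cE$ have smooth kernels.
\end{enumerate}
Ellipticity is no additional restriction in Assumption~\ref{ass:A}. Positivity
gives $\|w\|_{H^{\ra/2}}\lesssim\|\cA w\|_{H^{-\ra/2}}$, and a scalar operator
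satisfying this estimate is elliptic \cite[Sec.~19.5]{Hor}.

\section{Multiresolution bases on manifolds}\label{app:mra}

Property \ref{W1} consists of the norm equivalence \cite[Eq.~(3.11)]{HHKS} and
the approximation property \cite[Eq.~(3.2), App.~B]{HHKS}, both of which are
hypotheses there. The former gives
$\|v-Q_jv\|_{L^2}\lesssim2^{-jt}\|v\|_{H^t}$ for $0\le t<\gamma$. As the
approximation order $d$ is the supremum of such exponents, $\gamma\le d$.
Property \ref{W2} follows from the hypothesis \cite[Eq.~(3.9)]{HHKS}. It is
trivial on level $j_0$, since $|f|_{\td}\ge|f|$.

Properties \ref{W3} and \ref{W4} express that the wavelets are splines, as in
\cite[Apps.~A.1.1, B]{HHKS} and in \cite{DHS}. In that setting, $\cM$ is
divided into finitely many smoothly parametrized cubes, which are refined
dyadically, and $p\simeq2^{nJ}$. A wavelet of level $j$ is normalized in $L^2$
and has support of diameter $\cO(2^{-j})$. On each cell of level $j+1$ it is a
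polynomial of fixed degree in the parameters.

If $S_\mu$, $\mu\in\nabla_j$, meets a given ball of radius $h$, then $\psi_\mu$
is supported in the concentric ball of radius $h+c_02^{-j}$. That ball contains
$\cO((1+2^jh)^n)$ cells, so linear independence gives \ref{W3}. The derivative
bounds in \ref{W4} follow by scaling from the equivalence of norms on
polynomials. The singular support lies in $\cO(1)$ cell faces, each a uniformly
Lipschitz image of an $(n-1)$-cube of side $2^{-j-1}$. This gives the covering
bound.

Finally, a smooth spline that vanishes on one cell vanishes on the adjacent
cells, and hence everywhere. So the singular support is nonempty, except
possibly for finitely many basis functions supported on all of $\cM$. For a
globally smooth one, the distance in \ref{T2} needs a convention, and we let
$S'_\lambda$ be any single point.

\section{The constant in the second tapering rule}\label{app:b}

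Let $b<a$. In the proof of Proposition~\ref{prop:count}, a retained pair can
now violate \eqref{eq:kept}, but only if
$\dist(S_\lambda,S_{\lambda'})\le a2^{-j}$. By \ref{W3}, each $\lambda'$ has
$\cO(1)$ such partners on each level $j\le j'$. Hence $\bB_p^\eps$ has
$\cO(p\log p)$ nonzero entries. We show that this order is attained for
$b=1<a$.

Take $\cM=\bbR/\mathbb Z$, $\cA=(1-\partial_x^2)^{1/2}$ and $\cB=\cC$. Use the
periodized spline wavelets $2^{j/2}\psi(2^j\cdot-k)$ of \cite{CDF}, with $d=2$
and $\td$ large. For $0<x-y<1$, the kernel of $\cC$ is a positive multiple of
$\cosh(x-y-\frac12)$. Put $F(z)=\int e^{zx}\psi(x)\,\rd x$. If the arcs
$S_\lambda$ and $S_{\lambda'}$ are disjoint, then
\[
 \langle\cC\psi_\lambda,\psi_{\lambda'}\rangle
 =c_1F(2^{-j'})F(-2^{-j})+c_2F(-2^{-j'})F(2^{-j}),
\]
with $c_1,c_2>0$ depending on $\lambda,\lambda'$. The function $F$ is entire
and not identically zero, so $F(z)=\kappa z^q(1+\cO(z))$ for some $q$ and some
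real $\kappa\ne0$. For $j,j'$ above a fixed level, both terms have the sign
$(-1)^q$, and the entry is nonzero.

Let $j$ and $J-j$ exceed a sufficiently large constant, and let
$\lambda\in\nabla_j$. The points whose distance from $S_\lambda$ lies in
$(2^{-j},a2^{-j}]$ include an arc of length $(a-1)2^{-j}$. This arc contains
$\gtrsim2^{J-j}$ sets $S_{\lambda'}$ of level $J$, and neither \ref{T1} nor
\ref{T2} removes these pairs. Summing over the $2^j$ indices $\lambda$ and over
$j$ gives $\gtrsim J2^J\simeq p\log p$ nonzero entries.

\end{document}
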